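\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\dsigma}{\,\mathrm{d}\sigma}
\newcommand{\domega}{\,\mathrm{d}\omega}
\newcommand{\dmu}{\,\mathrm{d}\mu}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Two-weight bounds for quasi-metric kernels]{Two-weight $L^p\to L^q$ bounds for quasi-metric kernels in the case $0<q\le 1<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a quasi-metric kernel on a measurable space, and let $0<q\le1<p<\infty$. We prove that the inequality
\[
\norm{K(f\sigma)}_{L^q(\omega)}\le C\norm{f}_{L^p(\sigma)}
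\]
holds if and only if one explicit nonlinear potential belongs to $L^{(p-1)q/(p-q)}(\omega)$. Neither the measures nor the space need to be doubling, and the constants depend only on $p$, $q$ and the quasi-metric constant.

Positive dyadic operators, for which H\"anninen and Verbitsky characterized the inequality by the existence of auxiliary coefficients, form the ultrametric special case. The class of kernels is optimal: a symmetric kernel for which our criterion is valid for all measures must be quasi-metric.

We also show that the generalized Wolff potential condition of H\"anninen and Verbitsky is not sufficient for any integrability parameter $\gamma<1$, which answers a question of theirs.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\begin{tabular}{c l}
$d$, $\kappa$ & The quasi-metric $d:=1/K$ and its constant $\kappa\ge2$.\\
$t,r$ & Radii. A \emph{radius} is always a number $\kappa^n$ with $n\in\bz$.\\
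$B(x,t)$ & The ball $\{y: d(x,y)<t\}$.\\
$K_t$ & The truncated kernel $\min\{K,1/t\}$.\\
$K(f\sigma)$ & The function $x\mapsto\int K(x,y)f(y)\dsigma(y)$.\\
$\norm{K}$ & The norm of $f\mapsto K(f\sigma)$ from $L^p(\sigma)$ to $L^q(\omega)$.\\
$\rho_t$, $A_t$, $W$ & The functions defined in \eqref{eq:rho}, \eqref{eq:A} and \eqref{eq:W}.\\
$p'$, $s$, $\beta$ & $p':=\frac{p}{p-1}$, \ $s:=\frac{(p-1)q}{p-q}$, \ $\beta:=(1-q)(p'-1)$.
\end{tabular}
\smallskip

Note that $s=q/(1+\beta)$. Implicit constants depend only on $p$, $q$, $\kappa$, unless a subscript says otherwise. We set $0/0:=0$, $0\cdot\infty:=0$, $\sup\emptyset:=0$, and $a^0:=1$ for $a\in[0,\infty]$.

\section{Introduction}

Let $X$ be a measurable space. A symmetric measurable function $K:X\times X\to[0,\infty]$ is a \emph{quasi-metric kernel} with constant $\kappa\ge2$ if $d:=1/K$ satisfies
\begin{equation}\label{eq:qm}
d(x,y)\le\kappa\max\{d(x,z),d(z,y)\}\qquad\text{for all }x,y,z\in X.
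\end{equation}
Up to the value of the constant, this is the usual quasi-triangle inequality \cite{KV}. We allow $d$ to take the values $0$ and $\infty$, and $d(x,x)$ need not vanish. Let $\sigma$ and $\omega$ be $\sigma$-finite measures on $X$ that are finite on balls. This paper concerns the two-weight inequality
\begin{equation}\label{eq:main}
\norm{K(f\sigma)}_{L^q(\omega)}\le C\norm{f}_{L^p(\sigma)}\qquad\text{for all }f\in L^p(\sigma)
\end{equation}
in the case $0<q\le1<p<\infty$.

The model example is the positive dyadic operator on $\br^N$,
\[
T_\lambda(f\sigma):=\sum_Q\frac{\lambda_Q}{\sigma(Q)}\Big(\int_Qf\dsigma\Big)1_Q,\qquad K(x,y)=\sum_{Q\ni x,y}\frac{\lambda_Q}{\sigma(Q)}.
\]
Here the measures are locally finite, and the sums run over the dyadic cubes with $\lambda_Q\sigma(Q)\omega(Q)>0$. By the nestedness of dyadic cubes, this kernel is \emph{ultrametric}: it satisfies \eqref{eq:qm} even with $1$ in place of $\kappa$. If $\sum_{Q\supseteq P}\lambda_Q/\sigma(Q)=\infty$ for one of these cubes $P$, then \eqref{eq:main} fails for $f=1_P$. Otherwise, every non-empty ball is a dyadic cube, and our assumptions hold.

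For $1<p\le q$, inequality \eqref{eq:main} is characterized by testing conditions. This is due to Sawyer \cite{Saw} for Riesz potentials, and was extended to geometrically doubling spaces through dyadic models \cite{VW,Kai}. For $1<q<p$, the dyadic inequality is characterized by two Wolff potential conditions \cite{COV1,Tan}. For $0<q<1<p$, the closest earlier results are the following.
\begin{itemize}
\item H\"anninen and Verbitsky \cite[Theorem 1.1]{HV1} proved, by means of Maurey's factorization \cite{Mau}, that $T_\lambda$ is bounded if and only if there exist positive numbers $a_Q$ such that
\[
\sup_Q\frac{1}{\sigma(Q)}\sum_{R\subseteq Q}\frac{\sigma(R)}{a_R}<\infty,\qquad
\int\Big(\sum_Q\lambda_Q^{p'}\Big(\frac{\omega(Q)a_Q}{\sigma(Q)}\Big)^{p'-1}1_Q\Big)^{s}\domega<\infty .
\]
They asked for an explicit integral condition \cite[Problem 1.4]{HV1}.
\item Explicit conditions for $T_\lambda$ were found under an oscillation condition on the coefficients \cite{COV2}, and under a mutual $A_\infty$ condition on the measures \cite{HV2}. They are also known for Hardy operators with kernels on the half-line \cite{Kre}, and, with sharp constants, for Hardy operators on trees \cite{Kan}.
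\item For general quasi-metric kernels, and more generally under the weak maximum principle, Verbitsky \cite{Ver} settled the one-weight case $\sigma=\omega$.
\end{itemize}

We improve the first of these results in two ways. The auxiliary coefficients are replaced by a formula, and the dyadic operator is replaced by an arbitrary quasi-metric kernel. For a radius $t$, define
\begin{align}
\label{eq:rho}\rho_t(x)&:=\int_{B(x,t)}K(x,y)\dsigma(y),\\
\label{eq:A}A_t(x)&:=\frac{\omega(B(x,t))}{t}+\frac{1}{\sigma(B(x,\kappa^2t))}\int_{B(x,t)}\min\big\{\rho_t(z),\,\rho_t(z)^q\rho_t(x)^{1-q}\big\}\domega(z).
\end{align}
Our potential is
\begin{equation}\label{eq:W}
W(x):=\int K(x,y)\sup_{t>d(x,y)}A_t(x)^{p'-1}\dsigma(y).
\end{equation}

\begin{theorem}[Characterization via a potential]\label{thm:main}
Let $0<q\le1<p<\infty$. Let $K$ be a quasi-metric kernel with constant $\kappa$, and let $\sigma,\omega$ be $\sigma$-finite measures that are finite on balls. Then, with constants depending only on $p$, $q$ and $\kappa$:
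\begin{enumerate}[label=(\roman*)]
\item (Sufficiency) $\displaystyle\norm{K}\lesssim\Big(\int W^{\frac{(p-1)q}{p-q}}\domega\Big)^{\frac{p-q}{pq}}$.
\item (Necessity) $\displaystyle\Big(\int W^{\frac{(p-1)q}{p-q}}\domega\Big)^{\frac{p-q}{pq}}\lesssim\norm{K}$.
\end{enumerate}
\end{theorem}

The ultrametric case answers \cite[Problem 1.4]{HV1} for $p>1$. The general case cannot be reached by averaging dyadic models, as we show in Section \ref{sec:models}, and our proof works directly with balls.

The form of $W$ and the exponent $s$ go back to the Wolff potentials of \cite{COV1,COV2}, and $\rho_t$ corresponds to the localized sums of \cite{HV1}. The dilated ball in the denominator is a device from the non-homogeneous theory of Nazarov, Treil and Volberg \cite{NTV}. The minimum in \eqref{eq:A} accounts for $q<1$: it damps the points $z$ at which $\rho_t$ is larger than at the centre $x$.

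\begin{remark}[Examples] Theorem \ref{thm:main} covers the following kernels.
\begin{enumerate}[label=(\alph*)]
\item The Riesz kernel $\operatorname{dist}(x,y)^{-\alpha}$, $\alpha>0$, on any separable metric space, for instance a hyperbolic space or an infinite-dimensional Banach space. The constants depend only on $p,q,\alpha$.
\item The kernel $|1-\langle z,w\rangle|^{-\alpha}$ on the unit ball of $\mathbb{C}^N$, with constants independent of $N$. Indeed, $|1-\langle z,w\rangle|^{1/2}$ satisfies the triangle inequality \cite[Proposition 5.1.2]{Rud}.
\item Kernels $G(x,y)=m(x)K(x,y)m(y)$ with $K$ quasi-metric and $0<m<\infty$. The inequality for $G,\sigma,\omega$ is the inequality for $K$, $m^{p'}\sigma$, $m^q\omega$. This includes the Green function of a bounded $C^{1,1}$ domain in $\br^N$, $N\ge3$, where $m$ is the distance to the boundary \cite{KV}.
\end{enumerate}
\end{remark}

The formulas \eqref{eq:rho}--\eqref{eq:W} make sense for every kernel, but the hypothesis of Theorem \ref{thm:main} cannot be weakened.

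\begin{theorem}[Characterization of the kernels]\label{thm:converse}
Let $0<q\le1<p<\infty$ and $\kappa\ge2$. Let $K\ge0$ be a symmetric kernel on a set $X$, finite off the diagonal, and define $W$ by \eqref{eq:rho}--\eqref{eq:W}. Suppose that $\norm{W}_{L^s(\omega)}^{1/p'}\le C\norm{K}$ for all finitely supported measures $\sigma$ and $\omega$. Then $K$ is quasi-metric, with a constant depending only on $C,p,q,\kappa$.
\end{theorem}

We now return to dyadic operators. For $\gamma>0$, the \emph{generalized Wolff potential} of \cite{HV1} is
\[
W_\gamma:=\sum_Q\lambda_Q\Big(\frac{\omega(Q)}{\sigma(Q)}\Lambda_{\gamma,Q}\Big)^{p'-1}1_Q,\qquad
\Lambda_{\gamma,Q}^\gamma:=\frac{1}{\omega(Q)}\int_Q\Big(\sum_{R\subseteq Q}\lambda_R1_R\Big)^\gamma\domega .
\]
By \cite[Theorem 1.3]{HV1}, the condition $W_\gamma\in L^s(\omega)$ is sufficient for the boundedness of $T_\lambda$ when $\gamma\ge1$, and is not sufficient when $\gamma<q$. The range $q\le\gamma<1$ was left open in \cite[Problem 1.5]{HV1}. The threshold turns out to be $\gamma=1$.

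\begin{theorem}[Generalized Wolff potential conditions are not sufficient for $\gamma<1$]\label{thm:gamma}
Let $0<q<1<p<\infty$. There exist coefficients $\lambda$ and locally finite measures $\sigma,\omega$ on $\br^N$ such that $W_\gamma\in L^s(\omega)$ for every $\gamma\in(0,1)$, while $T_\lambda(\,\cdot\,\sigma)$ is not bounded from $L^p(\sigma)$ to $L^q(\omega)$.
\end{theorem}

Section \ref{sec:prelim} contains estimates for balls and a covering lemma. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:class} contains the proof of Theorem \ref{thm:converse} and two examples on the class of kernels. Theorem \ref{thm:gamma} is proved in Section \ref{sec:gamma}.

We do not treat the endpoint $p=1$, for which we refer to \cite{HV1,QV}. We have also not optimized the constants, and so we leave the following question.

\begin{problem}
For fixed $p$ and $q$, how do the best constants in Theorem \ref{thm:main} behave as $\kappa\to\infty$?
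\end{problem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Balls and truncated kernels}

\begin{lemma}[Elementary estimates]\label{lem:basic}
Let $x,z\in X$, and let $t,r$ be radii.
\begin{enumerate}[label=(\roman*)]
\item If $d(x,z)<t$, then $B(z,r)\subseteq B(x,\kappa\max\{t,r\})$ and $K_t(z,\cdot)\le\kappa K_t(x,\cdot)$.
\item We have $K_t\le K_{t/\kappa}\le\kappa K_t$ and $K_{t/\kappa}(x,\cdot)-K_t(x,\cdot)\le\frac{\kappa}{t}1_{B(x,t)}$.
\item We have $\sum_{r\le t}\sigma(B(x,r))/r\le2\rho_t(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $1/K_t=\max\{d,t\}$, assertion (i) follows from \eqref{eq:qm}. For (ii), note that $K_{t/\kappa}=K_t$ where $d\ge t$. For (iii), integrate the estimate $\sum_{r>d(x,y)}1/r\le2K(x,y)$ over $y\in B(x,t)$.
\end{proof}

\subsection{Covering lemma}
We need a version of Vitali's lemma in which balls of equal radius are ordered by their mass.

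\begin{lemma}[Decomposition into cells]\label{lem:cover}
Let $\mu$ be a finite measure and $E$ a measurable set. Let $z\mapsto t(z)$ be a measurable choice of radii on $E$, taking finitely many values, such that $\mu(B(z,t(z)))>0$. Then there are countably many pairwise disjoint balls $B_i=B(x_i,t_i)$, with $x_i\in E$ and $t_i=t(x_i)$, and a measurable partition $E=\bigcup_iC_i$ such that every $z\in C_i$ satisfies
\begin{equation}\label{eq:cell}
d(z,x_i)<\kappa t_i,\qquad t(z)\le t_i,\qquad \mu(B(z,t_i))\le2\mu(B_i)\ \text{ if }t(z)=t_i .
\end{equation}
In particular, $B(z,t(z))\subseteq B(x_i,\kappa^2t_i)$.
\end{lemma}

\begin{proof}
Split $E$ into the classes $\{z:t(z)=t,\ 2^j<\mu(B(z,t))\le2^{j+1}\}$. Order them by decreasing $t$ and, for equal $t$, by decreasing $j$. This is a well-ordering, because $j$ is bounded above. From each class in turn, choose a maximal family of points whose balls are disjoint from each other and from the balls chosen earlier. Each such family is finite, since $\mu$ is finite.

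For every $z\in E$, the ball $B(z,t(z))$ meets a ball $B_i$ chosen from the same or an earlier class, and then \eqref{eq:cell} holds. So the measurable sets $D_i:=\{z\in E:\eqref{eq:cell}\text{ holds}\}$ cover $E$. Enumerate them and put $C_i:=D_i\setminus\bigcup_{l<i}D_l$. The last assertion follows from Lemma \ref{lem:basic}(i).
\end{proof}

\section{Characterization by a potential}\label{sec:proof}

In this section we prove Theorem \ref{thm:main}.

\subsection{Sufficiency}
We prove that every $f\ge0$ satisfies
\begin{equation}\label{eq:goal}
\int K(f\sigma)^q\domega\lesssim\int W^s\domega+\int f^p\dsigma .
\end{equation}
Replacing $f$ by $cf$ and optimizing over $c>0$ then gives assertion (i). By monotone convergence, we may assume that $f$ is bounded and that $\mu:=f\sigma$ is a finite measure. As in the proofs of the testing theorems \cite{Saw}, we decompose according to the size of the averages of $f$.

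\emph{Step 1: Levels.} Put $P_t(x):=\int K_t(x,y)\dmu(y)$, and fix radii $t_-<t_+$. For $k\in\bz$, let $E_k$ be the set of all $x$ such that
\begin{equation}\label{eq:level}
\mu(B(x,t))>2^k\sigma(B(x,\kappa^5t))
\end{equation}
for some radius $t\in(t_-,t_+]$. Let $t_k(x)$ be the largest such radius, and put $t_k(x):=t_-$ for $x\notin E_k$. Define
\[
v_k(x):=P_{t_k(x)}(x),\qquad b_k:=v_{k+1}-v_k .
\]
Since $t_k$ is non-increasing in $k$, we have $b_k\ge0$, and $b_k=0$ off $E_k$. We have $v_k=P_{t_-}$ when $2^k\ge\sup f$. For each $x$, we have $v_k(x)=P_{t_+}(x)$ for all sufficiently negative $k$. (If $\mu(B(x,t_+))=0$, then $P_{t_-}(x)=P_{t_+}(x)$.) Hence
\begin{equation}\label{eq:telescope}
P_{t_-}^q-P_{t_+}^q=\sum_k(v_{k+1}^q-v_k^q)\le\sum_kb_kv_{k+1}^{q-1},
\end{equation}
and only finitely many terms are non-zero at each point.

By the maximality of $t_{k+1}(z)$,
\begin{equation}\label{eq:small}
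\mu(B(z,r))\le2^{k+1}\sigma(B(z,\kappa^5r))\qquad\text{for }t_{k+1}(z)<r\le t_+ .
\end{equation}
Together with Lemma \ref{lem:basic}(ii) and (iii), this gives, for every radius $t\le t_+$,
\begin{equation}\label{eq:increment}
v_{k+1}(z)-P_t(z)\le\sum_{t_{k+1}(z)<r\le t}\frac{\kappa}{r}\mu(B(z,r))\lesssim2^k\rho_{\kappa^5t}(z).
\end{equation}

\emph{Step 2: Estimates on a cell.} Fix $k$, and apply Lemma \ref{lem:cover} to $\mu$, $E_k$ and $t_k$. Let $B=B(x,t)$ be one of the chosen balls, and let $C$ be its cell. Write
\[
P:=P_t(x)>0,\qquad h(z):=2^k\rho_{\kappa^2t}(z).
\]
For $z\in C$, Lemma \ref{lem:basic}(i), (ii) and \eqref{eq:level} give
\begin{equation}\label{eq:geometry}
P_t(z)\eqsim P,\qquad C\subseteq B(z,\kappa^2t),\qquad 2^k\sigma(B(z,\kappa^4t))\le2^k\sigma(B(x,\kappa^5t))<\mu(B).
\end{equation}
We claim that every $z\in C$ satisfies
\begin{align}
\label{eq:a}P&\lesssim v_{k+1}(z)\lesssim P+h(z),\\
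\label{eq:b}b_k(z)&\lesssim2^k\rho_{\kappa^5t}(z),\\
\label{eq:c}b_k(z)&\le c\,\big(h(z)+\mu(B)/t\big),
\end{align}
where $c$ depends only on $\kappa$.

The lower bound in \eqref{eq:a} holds because $t_{k+1}(z)\le t$. The upper bound is \eqref{eq:increment} for the radius $\kappa^{-3}t$, since $P_{\kappa^{-3}t}\le\kappa^3P_t$. Estimate \eqref{eq:b} is \eqref{eq:increment} for the radius $t_k(z)\le t$.

For \eqref{eq:c}, consider the sum in \eqref{eq:increment} over $t_{k+1}(z)<r\le t_k(z)$, which bounds $b_k(z)$. The terms with $r\le\kappa^{-3}t$ contribute $\lesssim h(z)$. At most three terms remain, and in each of them $\mu(B(z,r))\le2\mu(B)$. For $r=t$ this follows from \eqref{eq:cell}, and for $r<t$ from \eqref{eq:small} and \eqref{eq:geometry}. This proves the claim.

\emph{Step 3: Splitting.} On $C$, put $b':=\min\{b_k,ch\}$ and $b'':=b_k-b'$, so that $b''\le c\mu(B)/t$. Put $\theta:=2^{k(p-1)}v_{k+1}^{1-q}$ and
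\[
F':=\{z\in C:A_{\kappa^2t}(z)\le\theta(z)\},\qquad F'':=\{z\in C:A_{\kappa^5t}(z)\le\theta(z)\}.
\]
Define $g_k:=b'1_{C\setminus F'}+b''1_{C\setminus F''}$ on each cell $C$, and $g_k:=0$ off $E_k$. Then $0\le g_k\le b_k$. Moreover, whenever $g_k(z)>0$, there is a radius $r_k=r_k(z)$ such that
\begin{equation}\label{eq:good}
g_k(z)\lesssim2^k\rho_{r_k}(z),\qquad 2^kv_{k+1}(z)^\beta=\theta(z)^{p'-1}<A_{r_k}(z)^{p'-1}.
\end{equation}
Indeed, if $z\notin F''$, take $r_k=\kappa^5t$ and use \eqref{eq:b}. If $z\in F''$, then $z\notin F'$ and $g_k(z)=b'(z)$, and we take $r_k=\kappa^2t$.

\emph{Step 4: The part controlled by $W$.} Fix $z$, and suppress it in the notation where possible. Put $G_k:=\sum_{j\le k}g_j\le v_{k+1}$ and $G:=\sum_kg_k$. The sums below run over those $k$ with $g_k>0$. By the concavity of $u\mapsto u^q$ and the convexity of $u\mapsto u^{1+\beta}$,
\[
\sum_kg_kv_{k+1}^{q-1}\le\sum_kg_kG_k^{q-1}\le\frac{G^q}{q},\qquad
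\frac{G^{1+\beta}}{1+\beta}\le\sum_kg_kG_k^\beta\le\sum_kg_kv_{k+1}^\beta .
\]
The numbers $2^kv_{k+1}^\beta$ at least double when $k$ increases by one. Hence \eqref{eq:good} gives
\[
\sum_kg_kv_{k+1}^\beta\lesssim\int K(z,y)\sum_{k:\,r_k>d(z,y)}2^kv_{k+1}^\beta\dsigma(y)\le2W(z).
\]
Since $s=q/(1+\beta)$, we obtain the pointwise estimate
\begin{equation}\label{eq:partW}
\sum_kg_kv_{k+1}^{q-1}\lesssim W^s .
\end{equation}

\emph{Step 5: The part controlled by $f$.} Return to the cell $C$, and put $M:=2^{k(p-1)}\mu(B)$. We show that
\begin{equation}\label{eq:cellbound}
\int_C(b_k-g_k)v_{k+1}^{q-1}\domega=\int_{F'}b'v_{k+1}^{q-1}\domega+\int_{F''}b''v_{k+1}^{q-1}\domega\lesssim M .
\end{equation}

For $z\in F''$, the first term of $A_{\kappa^5t}(z)$ and \eqref{eq:geometry} give $\omega(C)/t\lesssim\theta(z)$. Thus $\omega(C)\,b''v_{k+1}^{q-1}\lesssim M$ on $F''$, which bounds the integral over $F''$.

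For $z\in F'$, the second term of $A_{\kappa^2t}(z)$, together with \eqref{eq:geometry} and \eqref{eq:a}, gives
\begin{equation}\label{eq:bad}
\int_C\min\big\{h,\,h^qh(z)^{1-q}\big\}\domega\le Mv_{k+1}(z)^{1-q}\lesssim M\max\{P,h(z)\}^{1-q}.
\end{equation}
If $h(z)=\infty$ for some $z\in F'$, then the first inequality shows that $h$ is $\omega$-integrable on $C$. Therefore, up to a null set, $F'$ is the union of
\[
F_1:=F'\cap\{h\le P\}\qquad\text{and}\qquad F_2:=F'\cap\{P<h<\infty\}.
\]
From \eqref{eq:bad} we get
\[
\int_{F_1\cap\{h\le h(z)\}}hP^{q-1}\domega\lesssim M\quad(z\in F_1),\qquad
\int_{F_2\cap\{h\ge h(z)\}}h^q\domega\lesssim M\quad(z\in F_2).
\]
Let $h(z)$ increase to $\sup_{F_1}h$ in the first estimate, and decrease to $\inf_{F_2}h$ in the second, choosing a point at which the extremum is attained if there is one. The domains of integration then exhaust $F_1$ and $F_2$. Finally, $b'v_{k+1}^{q-1}\lesssim\min\{hP^{q-1},h^q\}$, because $b'\le ch$, $v_{k+1}\gtrsim P$ and $v_{k+1}\ge b'$. This proves \eqref{eq:cellbound}.

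Since $\mu(B)>2^k\sigma(B)$, we have $\mu(B)\le2\int_{B\cap\{f>2^{k-1}\}}f\dsigma$. The chosen balls of level $k$ are disjoint, and $p>1$. Summing \eqref{eq:cellbound} over the cells and the levels therefore gives
\begin{equation}\label{eq:partf}
\sum_k\int(b_k-g_k)v_{k+1}^{q-1}\domega\lesssim\sum_k2^{k(p-1)}\int_{\{f>2^{k-1}\}}f\dsigma\lesssim\int f^p\dsigma .
\end{equation}

By \eqref{eq:telescope}, \eqref{eq:partW} and \eqref{eq:partf}, the right-hand side of \eqref{eq:goal} bounds $\int(P_{t_-}^q-P_{t_+}^q)\domega$ up to a constant. As $t_-\to0$ and $t_+\to\infty$, we have $P_{t_-}\uparrow K(f\sigma)$ and $P_{t_+}\le\mu(X)/t_+\to0$. Monotone convergence yields \eqref{eq:goal}. \qed

\subsection{Necessity}
Assume that $\norm{K}<\infty$. We build a test function level by level, raising it only near points where its potential is still too small.

\emph{Step 1: Reduction.} Choose a maximal family of pairwise disjoint balls of positive $\sigma$-measure. It is countable. Let $y_1,y_2,\dots$ be the centres, and put $Y_n:=\bigcup_{j\le n}B(y_j,\kappa^n)$.

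If $W(x)>0$, then some ball about $x$ has positive $\sigma$-measure, and so $d(x,y_j)<\infty$ for some $j$. Thus $x$, and any given ball about $x$, lie in $Y_n$ for large $n$. If we restrict $K,\sigma,\omega$ to $Y_n$, then each $A_t(x)$ is therefore unchanged for large $n$, and the norm does not increase. By Fatou's lemma, applied in \eqref{eq:W} and in the outer integral, it suffices to treat $X=Y_n$.

On $Y_n$, both measures are finite. The finite values of $d$ are also bounded there. Indeed, if $x\in B(y_i,\kappa^n)$, $y\in B(y_j,\kappa^n)$ and $d(x,y)<\infty$, then $d(y_i,y_j)<\infty$ and $d(x,y)\le\kappa^2\max\{\kappa^n,d(y_i,y_j)\}$.

So we assume that $\sigma,\omega$ are finite and that all finite values of $d$ are smaller than a radius $t_+$. Then $A_t\le A_{t_+}$ for $t\ge t_+$. Fix a radius $t_-\le t_+$, and define $W_-$ as in \eqref{eq:W}, with the supremum restricted to $t\ge t_-$. Restricting it further to $t\le t_+$ changes nothing. Since $\rho_t\le K(1\cdot\sigma)\in L^q(\omega)$, we have $W_-<\infty$ $\omega$-almost everywhere. Put
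\[
U:=W_-^{1/(1+\beta)},\qquad X_0:=\{0<U<\infty\}.
\]
Since $W_-\uparrow W$ as $t_-\to0$, it suffices to prove that
\begin{equation}\label{eq:goal2}
\int_{X_0}U^q\domega\lesssim\norm{K}^{\frac{pq}{p-q}}.
\end{equation}

\emph{Step 2: Admissible radii.} For $x\in X_0$ and $k\in\bz$, call a radius $t\in[t_-,t_+]$ \emph{$k$-admissible} if
\[
A_t(x)>2^{k(p-1)}U(x)^{1-q},\qquad\text{that is,}\qquad A_t(x)^{p'-1}>2^kU(x)^\beta .
\]
Let $t_k(x)$ be the largest $k$-admissible radius, if there is one. The definition of $W_-$ gives
\begin{equation}\label{eq:lowerW}
\rho_t(x)A_t(x)^{p'-1}\le U(x)^{1+\beta}\qquad\text{for all }t\ge t_- .
\end{equation}
In particular, $2^k\rho_t(x)\le U(x)$ if $t$ is $k$-admissible.

Put $a_k(x):=2^k\rho_{t_k(x)}(x)$, and $a_k(x):=0$ if no radius is $k$-admissible. Since $\sum_{2^k<a}2^k\ge a$ for $a\ge0$, we have
\begin{equation}\label{eq:recover}
\sum_ka_k(x)=\int K(x,y)\sum_{k:\,t_k(x)>d(x,y)}2^k\dsigma(y)\ge W_-(x)U(x)^{-\beta}=U(x).
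\end{equation}

\emph{Step 3: The test function.} Fix $m\ge1$, and put $f_{-m-1}:=0$. For $k=-m,\dots,m$ in turn, write $u_{k-1}:=K(f_{k-1}\sigma)$ and set
\[
E_k:=\{x\in X_0:\ t_k(x)\text{ exists and }u_{k-1}(x)\le U(x)\}.
\]
Admissible balls have positive $\omega$-measure, so Lemma \ref{lem:cover} applies to $\omega$, $E_k$ and $t_k$. For each chosen ball $B=B(x,t)$, write $B^*:=B(x,\kappa^2t)$. Let $\Omega_k$ be the union of the balls $B^*$, and put
\[
f_k:=f_{k-1}+2^k1_{\Omega_k}.
\]
Note that $f_{k-1}\le2^k$. Put $f:=f_m$ and $u_m:=K(f\sigma)$. Since $f$ is bounded, $u_m\in L^q(\omega)$.

Let $x\in X_0$. If $u_m(x)\le U(x)$, then $x\in E_k$ whenever $|k|\le m$ and $t_k(x)$ exists. For these $k$ we have $B(x,t_k(x))\subseteq\Omega_k$. Hence, in every case,
\begin{equation}\label{eq:dominate}
u_m(x)\ge\min\Big\{U(x),\sum_{|k|\le m}a_k(x)\Big\}.
\end{equation}

\emph{Step 4: The cost of one ball.} We claim that every ball $B=B(x,t)$ chosen at level $k$ satisfies
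\begin{equation}\label{eq:cost}
2^{kp}\sigma(B^*)\lesssim\int_B(u_k^q-u_{k-1}^q)\domega .
\end{equation}
Write $U_0:=U(x)$ and $h:=2^kK(1_{B^*}\sigma)$, so that $u_k\ge u_{k-1}+h$. For $z\in B$, we have $B(z,t)\subseteq B^*\subseteq B(z,\kappa^3t)$, and hence
\begin{equation}\label{eq:h}
h(z)\ge2^k\rho_t(z),\qquad h(z)\ge h_0:=\frac{2^k\sigma(B^*)}{\kappa^3t}.
\end{equation}
By Lemma \ref{lem:basic}(i), we have $K(z,\cdot)\le\kappa K(x,\cdot)+K(z,\cdot)1_{B(z,t)}$. Since $x\in E_k$ and $f_{k-1}\le2^k$, it follows that $u_{k-1}\le\kappa U_0+h$ on $B$. By concavity, $\omega$-almost everywhere on $B$,
\begin{equation}\label{eq:gain}
u_k^q-u_{k-1}^q\ge qh(\kappa U_0+2h)^{q-1}\gtrsim\phi(h),\qquad\phi(a):=\min\{aU_0^{q-1},a^q\}.
\end{equation}
The function $\phi$ is increasing. Since $t$ is $k$-admissible, one of the two terms of $A_t(x)$ exceeds $\frac12\,2^{k(p-1)}U_0^{1-q}$.

Suppose that the second term does. Multiplying by $2^kU_0^{q-1}\sigma(B^*)$ and using $2^k\rho_t(x)\le U_0$, we get
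\[
\tfrac12\,2^{kp}\sigma(B^*)\le\int_B\phi(2^k\rho_t)\domega\le\int_B\phi(h)\domega .
\]

Suppose that the first term does. Then $A_{\kappa^2t}(x)\ge\omega(B)/(\kappa^2t)\gtrsim2^{k(p-1)}U_0^{1-q}$. By \eqref{eq:lowerW} for the radius $\kappa^2t$, we get $h_0\le2^k\rho_{\kappa^2t}(x)\lesssim U_0$. Therefore $\phi(h_0)\gtrsim h_0U_0^{q-1}$, and
\[
\int_B\phi(h)\domega\gtrsim2^k\sigma(B^*)U_0^{q-1}\frac{\omega(B)}{t}\gtrsim2^{kp}\sigma(B^*).
\]
In both cases, \eqref{eq:cost} follows from \eqref{eq:gain}.

\emph{Step 5: Summation.} The chosen balls of each level are disjoint, and $f\le2\max_k2^k1_{\Omega_k}$. So \eqref{eq:cost} gives a telescoping sum:
\[
\int f^p\dsigma\lesssim\sum_{|k|\le m}2^{kp}\sigma(\Omega_k)\lesssim\sum_{|k|\le m}\int(u_k^q-u_{k-1}^q)\domega=\int u_m^q\domega\le\norm{K}^q\Big(\int f^p\dsigma\Big)^{\frac qp}.
\]
All these quantities are finite, and $q<p$. Hence $\int u_m^q\domega\lesssim\norm{K}^{pq/(p-q)}$, uniformly in $m$. Insert \eqref{eq:dominate}, let $m\to\infty$, and use \eqref{eq:recover}. This gives \eqref{eq:goal2} and completes the proof of Theorem \ref{thm:main}. \qed

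\section{The class of kernels}\label{sec:class}

\subsection{Necessity of the quasi-triangle inequality}
We prove Theorem \ref{thm:converse}. Given $x,y,z\in X$, we must bound $a:=\min\{K(x,z),K(z,y)\}$ by a multiple of $K(x,y)$. We may assume that $z\notin\{x,y\}$, that $a>0$ and that $K(x,y)<\infty$. Interchanging $x$ and $y$ if needed, we may also assume that $a=K(z,y)$.

Take $\sigma:=\delta_y$ and $\omega:=\delta_z+L\delta_x$, where $L>0$. Then $\norm{K}^q=a^q+LK(x,y)^q$. Choose the radius $t$ with $1/a<t\le\kappa/a$. Then $x,y\in B(z,t)$, so that $A_t(z)\ge La/\kappa$ and
\[
\norm{W}_{L^s(\omega)}^{1/p'}\ge W(z)^{1/p'}\ge a\,(L/\kappa)^{1/p}.
\]
With $L:=\kappa(2C^q)^{p/q}$, the hypothesis gives $2a^q\le a^q+LK(x,y)^q$. Hence $a\le L^{1/q}K(x,y)$. \qed

\subsection{A counterexample to domination by dyadic models}\label{sec:models}
In geometrically doubling spaces, one passes to dyadic models by dominating $K$ with a constant times an average of ultrametric kernels $L\le K$. In general, no such domination holds with a constant depending only on $\kappa$.

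Let $X$ be a finite $D$-regular graph of girth greater than $2D+1$, which exists by \cite{ES}. Let $K:=1/(1+\operatorname{dist})$, so that $\kappa=2$, and let $L\le K$ be ultrametric. Suppose that the edges on which $L>1/D$ contain a cycle. Then $L>1/D$ for any two vertices of that cycle, so the cycle lies within distance $D$ of one of its vertices. This contradicts the girth.

Hence $L>1/D$ on fewer than $|X|$ of the $D|X|/2$ edges, and the mean of $L$ over the edges is at most $2/D$. On the other hand, $K=1/2$ on every edge. The constant of domination is therefore at least $D/4$.

\subsection{Kernels satisfying the maximum principle}
The one-weight result \cite{Ver} needs only a maximum principle. For two weights, this principle imposes no restriction. Let $H$ be any non-negative square matrix, and let $a>0$ be larger than all its row and column sums. Consider the symmetric kernel
\[
K:=\begin{pmatrix}aI&H\\H^{\mathsf T}&aI\end{pmatrix}.
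\]
If $K\nu\le1$ on the support of a measure $\nu$, then each atom of $\nu$ has mass at most $1/a$, and so $K\nu\le1$ everywhere. Thus $K$ satisfies the maximum principle. Yet if $\omega$ lives on the first block of indices and $\sigma$ on the second, then \eqref{eq:main} is the weighted inequality for the arbitrary matrix $H$.

\section{A counterexample to sufficiency for parameters below one}\label{sec:gamma}

In this section we prove Theorem \ref{thm:gamma}. It suffices to work on $\br$. For $\br^N$, push the measures forward by $x\mapsto(x,\dots,x)$, and assign the coefficient of an interval $I$ to the cube $I^N$.

First, we construct a finite example on $[0,1)$, with $\omega$ equal to Lebesgue measure. Fix $n\ge1$, and put $M:=2^n$ and $\delta:=2^{-n}$. For a dyadic interval $I$, let $I_j$ be its leftmost dyadic subinterval of length $2^{-j}|I|$. Define the generations
\[
\mathcal G_0:=\{[0,1)\},\qquad\mathcal G_{m+1}:=\{I_{j-1}\setminus I_j:\ I\in\mathcal G_m,\ 1\le j\le n\}.
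\]
For $0\le m<M$ and $I\in\mathcal G_m$, put $\lambda_{I_j}:=\delta^m2^j$ for $1\le j\le n$, and give $\sigma$ an atom of mass $\delta^{pm}|I|$ at the left endpoint of $I$. There are no other coefficients or atoms. Later generations avoid $I_n$, so these definitions do not overlap. Since $\delta^p\le1/2$,
\begin{equation}\label{eq:sigma}
\delta^{pm}|I|\le\sigma(I_j)\le2\delta^{pm}|I|\qquad(I\in\mathcal G_m,\ 1\le j\le n).
\end{equation}

Put
\[
Z_m:=\sum_{I\in\mathcal G_m}\sum_{j=1}^n2^j1_{I_j},\qquad Z:=\sum_{m<M}Z_m .
\]
The function $Z_m$ has average $n$ on each interval of $\mathcal G_m$, and these intervals have total length $(1-1/M)^m\ge1/4$. Hence $Mn/4\le\int Z\le Mn$. Since $Z_m\le2M$, we have $\int Z_m^2\le2Mn$. For $m<m'$, the function $Z_m$ is constant on each interval of $\mathcal G_{m'}$, so that $\int Z_mZ_{m'}\le n^2$. Thus $\int Z^2\le3(Mn)^2$. By H\"older's inequality, and since $s<1$,
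\begin{equation}\label{eq:Z}
\norm{Z}_{L^q(\omega)}\gtrsim Mn,\qquad\norm{Z}_{L^s(\omega)}\le Mn .
\end{equation}

Next, we estimate the operator norm from below. Let $f:=\delta^{-m}$ on the atoms of generation $m$. Then $\int f^p\dsigma\le M$, and $T_\lambda(f\sigma)\ge Z/2$ by \eqref{eq:sigma}. So \eqref{eq:Z} gives
\begin{equation}\label{eq:normlower}
\norm{T_\lambda(\,\cdot\,\sigma)}_{L^p(\sigma)\to L^q(\omega)}\gtrsim M^{1/p'}n .
\end{equation}

Then we estimate $W_\gamma$ from above, for $0<\gamma<1$. Let $I\in\mathcal G_m$. At each point, the later generations contribute at most $2M\sum_{l\ge1}\delta^{m+l}\le4\delta^m$ to the sum $\sum_{R\subseteq I_j}\lambda_R1_R$. By the subadditivity of $u\mapsto u^\gamma$,
\[
\Lambda_{\gamma,I_j}^\gamma\le\delta^{m\gamma}\Big(4^\gamma+\sum_{l\ge j}2^{l\gamma}2^{j-l}\Big)\lesssim_\gamma(\delta^m2^j)^\gamma .
\]
The series converges precisely because $\gamma<1$. With \eqref{eq:sigma}, we obtain
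\[
\Big(\frac{\omega(I_j)}{\sigma(I_j)}\Lambda_{\gamma,I_j}\Big)^{p'-1}\lesssim_\gamma\delta^{-m}.
\]
Hence $W_\gamma\lesssim_\gamma Z$, and \eqref{eq:Z} gives
\begin{equation}\label{eq:Wupper}
\norm{W_\gamma}_{L^s(\omega)}^{1/p'}\lesssim_\gamma(Mn)^{1/p'}.
\end{equation}

Finally, the left-hand sides of \eqref{eq:normlower} and \eqref{eq:Wupper} are both homogeneous of degree one in $\lambda$. Multiply the coefficients by $(Mn)^{-1/p'}n^{-1/(2p)}$. The operator norm is then $\gtrsim n^{1/(2p)}$, whereas $\norm{W_\gamma}_{L^s(\omega)}^{1/p'}\lesssim_\gamma n^{-1/(2p)}$. For each $l\ge1$, place a translate of the example with $n=2^l$ on $[l,l+1)$. The resulting measures are locally finite and the operator is unbounded, while
\[
\int W_\gamma^s\domega\lesssim_\gamma\sum_{l\ge1}2^{-lsp'/(2p)}<\infty\qquad\text{for every }\gamma\in(0,1).
\]
This proves Theorem \ref{thm:gamma}. \qed

\end{document}
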